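\documentclass{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}

\title[Growth of $t$-maximal subgroups of almost simple groups]{The polynomial growth of the $t$-maximal subgroups of the almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

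\begin{document}

\begin{abstract}
Let $G$ be a finite almost simple group and let $t$ be a positive integer. We prove that $G$ has $O_t(n^{t/2+c})$ $t$-maximal subgroups of index $n$, where $c$ is an absolute constant. This extends to every $t$ the polynomial bounds obtained by Burness, Liebeck and Shalev for $t=2$ and $t=3$. The coefficient $1/2$ cannot be lowered below $1/3$, and it is best possible if there are infinitely many Mersenne primes. When the socle of $G$ is alternating, the exponent can be taken to be independent of $t$. The proof bounds the crowns of an arbitrary subgroup of $G$ in terms of its index.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Counting the maximal subgroups of a given index is a basic step in the study of random generation of finite and profinite groups; see \cite{Lub, MS}. For finite simple groups the answer is very precise. Liebeck, Martin and Shalev \cite{LMS} showed that, for any $\varepsilon>0$ and all sufficiently large $n$, a finite simple group has at most $n^{1+\varepsilon}$ maximal subgroups of index $n$.

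The same question can be asked further down the subgroup lattice. A subgroup $H$ of a finite group $G$ is \textit{$t$-maximal} if there is a chain
\[
H = H_t < H_{t-1} < \cdots < H_0 = G
\]
in which each $H_i$ is maximal in $H_{i-1}$. We write $m_{t,n}(G)$ for the number of $t$-maximal subgroups of $G$ of index $n$. A subgroup of depth $t$ in the sense of \cite{BLS2017} is $t$-maximal, so upper bounds on $m_{t,n}(G)$ apply to these subgroups too.

For almost simple $G$, Burness, Liebeck and Shalev bounded $m_{2,n}(G)$ by a polynomial in $n$ in \cite[Corollary 6]{BLS2013}, and did the same for $m_{3,n}(G)$ in \cite{BLS2017}; see \cite{B} for a survey. Their arguments rest on the fact that maximal subgroups, and second maximal subgroups outside some families of rank one, are randomly generated by boundedly many elements. This approach goes no further, since they also show in \cite{BLS2017} that third maximal subgroups can require arbitrarily many generators. It leaves open whether the growth remains polynomial at every level of the lattice, and to our knowledge no polynomial bound was known for any $t \geq 4$. Our main result settles this question.

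\begin{theorem}\label{theorem:main}
There is an absolute constant $c$, and for each $t \geq 1$ a constant $C_t$, such that
\[
m_{t,n}(G) \leq C_t \, n^{t/2+c}
\]
for all almost simple groups $G$ and all $n$. If the socle of $G$ is an alternating group, then $m_{t,n}(G) \leq C_t\, n^{c}$. Moreover, $m_{t,n}(G) \leq n^{ct}$ for all almost simple groups $G$ and all $t$ and $n$.
\end{theorem}

Bounded generation of $G$ alone does not imply such a result. For example, if $p$ is prime, then the $2$-generated group $C_2 \wr C_p$ has at least $2^p-1$ second maximal subgroups of index $2p$.

Let $\gamma(t)$ be the infimum of the real numbers $\gamma$ such that $m_{t,n}(G)/n^{\gamma}$ is bounded as $G$ and $n$ range over the almost simple groups and the positive integers. Theorem \ref{theorem:main} gives $\gamma(t) \leq t/2+c$. The sharpness of this bound is linked to the following statement, which by \cite{BLS2017} also governs the generation of second maximal subgroups.
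\begin{equation}\label{eq:star}\tag{$\star$}
\text{For infinitely many primes $r$, there is a prime power $q$ with $\tfrac{q^r-1}{q-1}$ prime.}
\end{equation}
This is expected to be true, and it holds if there are infinitely many Mersenne primes, but it is unproved.

\begin{theorem}\label{theorem:lower}
There is an absolute constant $c'$ such that $\gamma(t) \geq t/3-c'$ for all $t$. If \eqref{eq:star} holds, then $\gamma(t) \geq (t-1)/2$ for all $t$, and so $\gamma(t) = t/2+O(1)$.
\end{theorem}

Thus $\gamma(t)$ grows linearly in $t$, although we do not determine the exact rate unconditionally. We deduce Theorem \ref{theorem:main} from the following result, which places no restriction on the position of $H$ in the subgroup lattice.

\begin{theorem}\label{theorem:maximals}
There is an absolute constant $c_2$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, with the following property. If $H$ is a subgroup of index $n$ in an almost simple group $G$, then $H$ has at most
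\[
C_\varepsilon\, k^{c_2} n^{\theta+\varepsilon}
\]
maximal subgroups of index $k$, where $\theta=0$ if the socle of $G$ is alternating, and $\theta = 1/2$ otherwise.
\end{theorem}

The exponent $1/2$ here is best possible. Indeed, a Sylow $2$-subgroup of $\SL_2(2^f)$ has index $4^f-1$, and has $2^f-1$ subgroups of index $2$.

The proof avoids any classification of $t$-maximal subgroups. Following Lubotzky \cite{Lub}, we count the maximal subgroups of $H$ according to their cores. The number of cores is controlled by the multiplicities of the chief factors of $H$, that is, by its crowns in the sense of Gasch\"utz \cite{G} and of Dalla Volta and Lucchini \cite{DVL}. Our task is therefore to bound these multiplicities in terms of $|G:H|$. The largest ones occur in the normal unipotent subgroups of $H$ when $G$ is of Lie type. We handle these by a uniform inequality, derived from the Bruhat decomposition, and this is where the coefficient $1/2$ comes from. Several of the results we quote depend on the classification of finite simple groups.

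The paper is organised as follows. In Section \ref{section:crowns} we reduce Theorems \ref{theorem:main} and \ref{theorem:maximals} to a statement about the chief factors of subgroups of simple groups, namely Theorem \ref{theorem:sections}. Section \ref{section:prelims} contains the results we need on groups of Lie type. We prove Theorem \ref{theorem:sections} for these groups in Section \ref{section:lie}, and for the alternating and sporadic groups in Section \ref{section:alternating}. Finally, Theorem \ref{theorem:lower} is proved in Section \ref{section:lower}. All groups are finite, and all logarithms are to base $2$.

\numberwithin{theorem}{section}

\section{Crowns and maximal subgroups}\label{section:crowns}

In this section we bound the number of maximal subgroups of a subgroup of an almost simple group in terms of its chief factors. By an \textit{irreducible module} for a group $J$ we mean an irreducible $\F_\ell[J]$-module $V$, for some prime $\ell$. By Schur's Lemma, $\End_J(V)$ is a finite field.

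\begin{definition}
Let $V$ be an irreducible module for $J$, and let $E = \End_J(V)$. If $R \leq D$ are normal subgroups of $J$ and $D/R$ is $J$-isomorphic to $V^\delta$ for some $\delta \geq 0$, we call $D/R$ a \emph{$V$-homogeneous section} of $J$ of \emph{multiplicity} $\delta$. We let $\kappa_J(V)$ be the largest value of $|E|^\delta$ over all such sections.
\end{definition}

The crown of $J$ associated with $V$ is one such section, and its multiplicity is the number of complemented chief factors of $J$ isomorphic to $V$. Allowing arbitrary homogeneous sections lets us pass freely to normal subgroups. For $D \unlhd J$, we write $\Hom_J(D,V)$ for the group of $J$-equivariant homomorphisms from $D$ to $V$.

\begin{lemma}\label{lemma:hom}
If $D \unlhd J$ and $V$ is an irreducible module for $J$, then $|\Hom_J(D,V)| \leq \kappa_J(V)$.
\end{lemma}

\begin{proof}
Let $R$ be the intersection of the kernels of the elements of $\Hom_J(D,V)$. Then $D/R$ embeds in a direct power of $V$, so $D/R \cong V^\delta$ for some $\delta$. Hence $\Hom_J(D,V) \cong \Hom_J(V^\delta,V)$ has order $|\End_J(V)|^\delta$.
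\end{proof}

Most of this paper is devoted to proving the following result.

\begin{theorem}\label{theorem:sections}
There is an absolute constant $c_1$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, such that the following hold for every subgroup $J$ of index $n$ in a non-abelian simple group $S$.
\begin{enumerate}[\upshape(1)]
\item The composition length of $J$ is at most $c_1 (\log 2n)^2$.
\item For every irreducible module $V$ for $J$, we have
\[
\kappa_J(V) \leq C_\varepsilon |V|^{c_1} n^{\theta+\varepsilon},
\]
where $\theta = 0$ if $S$ is alternating, and $\theta = 1/2$ otherwise.
\end{enumerate}
\end{theorem}

To apply it we need two further ingredients. The first is due to Pyber.

\begin{theorem}[{\cite[Theorem 1.3]{Lub}}]\label{theorem:pyber}
There is an absolute constant $b$ such that every finite group has at most $k^b$ core-free maximal subgroups of index $k$.
\end{theorem}

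\begin{lemma}\label{lemma:out}
Let $S$ be a non-abelian simple group and let $X \leq \Out(S)$. Then $X$ is soluble, is generated by $5$ elements, and has at most $k^{10}$ subgroups of index $k$.
\end{lemma}

\begin{proof}
The group $\Out(S)$ has a subnormal series with at most five factors, all cyclic. Indeed, if $S$ is of Lie type then the diagonal, field and graph automorphisms account for at most two, one and two factors respectively, and otherwise $|\Out(S)| \leq 4$. The subgroup $X$ inherits such a series, which proves the first two claims.

We show by induction on $j$ that a group $X$ with such a series of length $j$ has at most $k^{2j}$ subgroups of index $k$. Let $N \unlhd X$ be the next term of the series, and let $K$ have index $k$ in $X$. Then $e = |N : K \cap N|$ divides $k$, and $e$ determines $KN$, as $X/N$ is cyclic. Fix a generator $Ng$ of $KN/N$. Then $K$ is generated by $K \cap N$ together with one of the $e$ cosets of $K\cap N$ in $Ng$. Thus there are at most $\sum_{e \mid k} e \cdot e^{2(j-1)} \leq k^{2j}$ possibilities for $K$.
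\end{proof}

\begin{prop}\label{prop:counting}
Let $G$ be almost simple with socle $S$, let $H \leq G$, and let $J = H \cap S$. Let $\lambda$ be the composition length of $J$, and let $\kappa$ be the maximum of $\kappa_J(V)$ over the irreducible modules $V$ for $J$ of order at most $k$. Then $H$ has at most
\[
k^{10} + k^b(\lambda^2 + \lambda k^5 \kappa)
\]
maximal subgroups of index $k$.
\end{prop}

\begin{proof}
As $H/J$ embeds in $\Out(S)$, at most $k^{10}$ of these subgroups contain $J$. Let $M$ be one which does not contain $J$, and let $N$ be its core in $H$. By Theorem \ref{theorem:pyber}, it suffices to show that there are at most $\lambda^2+\lambda k^5\kappa$ possibilities for $N$. Fix a chief series of $H$ through $J$. At most $\lambda$ of its factors lie in $J$, and these include all the non-abelian ones.

Suppose first that the primitive group $H/N$ has non-abelian socle. Then $H/N$ has one or two minimal normal subgroups, and $N$ is the intersection of their centralisers in $H$. Each of them is $H$-isomorphic to a non-abelian factor of our series, so there are at most $\lambda^2$ possibilities for $N$.

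Now suppose that $H/N$ has abelian socle $V = C/N$. Then $|V| = k$ and $C = C_H(V)$, and $N$ is the kernel of an element of $\Hom_H(C,V)$. Since $J \nleq N$, the module $V$ is isomorphic to a chief factor of $H$ in $J$, so there are at most $\lambda$ choices for its isomorphism type. It remains to prove that $|\Hom_H(C,V)| \leq k^5\kappa$.

Let $D = C \cap J$. The group $C/D$ embeds in $\Out(S)$, so by Lemma \ref{lemma:out} the kernel of the restriction map $\Hom_H(C,V) \to \Hom_H(D,V)$ has order at most $k^5$. Choose a surjection $\pi \colon V \to V_1$ of $J$-modules with $V_1$ irreducible. Every non-zero element of $\Hom_H(D,V)$ is surjective, so composition with $\pi$ embeds $\Hom_H(D,V)$ in $\Hom_J(D,V_1)$. The latter has order at most $\kappa$ by Lemma \ref{lemma:hom}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:maximals}, assuming Theorem \ref{theorem:sections}]
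In the notation of Proposition \ref{prop:counting}, we have $|S:J| \leq |G:H|$. Hence Theorem \ref{theorem:maximals} follows from that proposition and Theorem \ref{theorem:sections}, with $c_2 = \max(10, b+5+c_1)$.

For Theorem \ref{theorem:main}, we count the chains $H_t < \cdots < H_0 = G$ in which each term is maximal in the next and $|G:H_t| = n$. Let $k_i = |H_{i-1}:H_i|$, so that $k_1 \cdots k_t = n$. The number of divisors of $n$ is at most $D_\varepsilon n^\varepsilon$ for some constant $D_\varepsilon$, so there are at most $(D_\varepsilon n^\varepsilon)^t$ choices for $(k_1, \dots, k_t)$. Given $H_{i-1}$ and $k_i$, there are at most $C_\varepsilon k_i^{c_2} n^{\theta+\varepsilon}$ choices for $H_i$, by Theorem \ref{theorem:maximals}. Therefore
\[
m_{t,n}(G) \leq (C_\varepsilon D_\varepsilon)^t \, n^{(\theta+2\varepsilon)t + c_2}.
\]
Taking $\varepsilon = 1/t$ gives the first two bounds in Theorem \ref{theorem:main}. Taking $\varepsilon = 1$ gives the third, since we may assume that $n \geq 2$.
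\end{proof}

\section{Subgroups of groups of Lie type}\label{section:prelims}

Throughout this section and the next, $S$ is a simple group of Lie type over $\F_q$, in characteristic $p$. Any finite set of simple groups can be absorbed into the constants in Theorem \ref{theorem:sections}, so we exclude $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. Thus $S$ has a split $BN$-pair in characteristic $p$.

If $S$ is classical, we follow \cite{KL} and write $S = \Omega/Z(\Omega)$, where $\Omega$ is a quasisimple classical group with natural module $W$ of dimension $d$ over a field $\F$. Here $\F = \F_{q^2}$ in the unitary case and $\F = \F_q$ otherwise, and orthogonal groups of odd dimension are only taken in odd characteristic. The order formulae give
\begin{equation}\label{eq:orders}
|\F|^{d^2/3} \leq |S| \leq |\F|^{d^2} \qquad \text{for } d \geq 20.
\end{equation}
If $S$ is exceptional, we let $\Omega = S$, and let $W$ be a faithful module of dimension $d \leq 248$ over a finite field $\F$ of characteristic $p$.

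\subsection{Unipotent subgroups}

Let $w(S)$ be the order of the Weyl group of the $BN$-pair of $S$, and let $u(S)$ be the number of conjugacy classes of $p$-elements of $S$. The following inequality is the key to the coefficient $1/2$.

\begin{prop}\label{prop:unipotent}
Let $X \leq S$, and let $P$ be a $p$-subgroup of $S$ which is normalised by $X$. Then
\[
|P| \cdot |P:[P,X]| \leq w(S)\, u(S)\, |S:X|.
\]
\end{prop}

\begin{proof}
Choose the $BN$-pair so that $P$ lies in $U = O_p(B)$, and let $T = B \cap N$. By the Bruhat decomposition \cite[Section 2.5]{C}, we have $S = UNU$, and the double coset of $B$ corresponding to the longest element of the Weyl group has size $|U|^2|T|$. Hence $S$ has at most $w(S)|T|$ double cosets $UgU$, and $|S| \geq |U|^2|T|$. On the other hand, applying the orbit-counting lemma to the action of $U \times U$ on $S$ shows that the number of these double cosets is
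\[
\frac{|S|}{|U|^2} \sum_{K} \frac{|K \cap U|^2}{|K|},
\]
where $K$ ranges over the conjugacy classes of $S$. It follows that
\begin{equation}\label{eq:classes}
\sum_{K} \frac{|K \cap U|^2}{|K|} \leq w(S).
\end{equation}

Let $\mathcal{K}$ be the set of classes of $S$ which meet $P$, so $|\mathcal K| \leq u(S)$. If $x \in P$, then $x^X \subseteq x[P,X]$, and so
\[
|x^S| \leq |S:C_X(x)| = |S:X|\,|x^X| \leq |S:X|\,|[P,X]|.
\]
Thus, by \eqref{eq:classes} and the Cauchy--Schwarz inequality,
\[
|P|^2 \leq \Big( \sum_{K \in \mathcal K} |K \cap U| \Big)^2 \leq w(S) \sum_{K \in \mathcal K} |K| \leq w(S)\, u(S)\, |S:X|\,|[P,X]|. \qedhere
\]
\end{proof}

\begin{remark}
The inequality \eqref{eq:classes} is a counting form of the theorem of Steinberg and Spaltenstein that a unipotent class of a simple algebraic group meets a maximal unipotent subgroup in half its dimension; see \cite[Section 5.10]{C}.
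\end{remark}

We also need to control the composition factors of order $p$ which lie outside a normal $p$-subgroup. For this we use a theorem of Giudici, Glasby, Li and Verret.

\begin{theorem}[{\cite{GGLV}}]\label{theorem:gglv}
A completely reducible subgroup of $\GL_d(\F)$ has at most $\frac{3d}{2(p-1)}$ composition factors of order $p$. In particular, the product of their orders is at most $2^{3d/2}$.
\end{theorem}

\begin{lemma}\label{lemma:error}
For each $\varepsilon>0$, the quantity $2^{3d/2}\, w(S)\, u(S)/|S|^{\varepsilon}$ is bounded independently of $S$.
\end{lemma}

\begin{proof}
Both $w(S)$ and $u(S)$ are bounded in terms of $d$; for $u(S)$, this follows from the classification of unipotent classes in \cite{LS}. We may therefore assume that $d$ is large, so $S$ is classical. Then $w(S) \leq d!$. Moreover, by \cite[Theorem 1]{LP}, the group $S$ has at most $(6q)^r$ conjugacy classes, where $r \leq d$ is its untwisted rank. The result now follows from \eqref{eq:orders}.
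\end{proof}

\subsection{Subgroups of small index}

The factor $w(S)u(S)$ in Proposition \ref{prop:unipotent} is harmless when $|S:X|$ is at least a fixed power of $|S|$. We now describe the subgroups whose index is smaller than this, starting with the maximal ones. If a group $M$ stabilises a section $W'$ of $W$, we write $M^{W'}$ for the group that it induces on $W'$.

\begin{lemma}\label{lemma:maximal}
There is an absolute constant $a>0$ with the following property. If $M$ is a maximal subgroup of $\Omega$ with $|\Omega:M| < |S|^a$, then $S$ is classical, $d \geq 40$, and $M$ has a composition factor $W'$ on $W$, of dimension $d-j$ say, such that:
\begin{enumerate}[\upshape(1)]
\item $M^{W'}$ has a normal subgroup which is a quasisimple classical group with natural module $W'$; and
\item $|\Omega:M| \geq |\F|^{d \max(j,1)/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $M$ contains $Z(\Omega)$, as $\Omega$ is perfect. By a theorem of Liebeck \cite{L}, either $|S| < |\Omega:M|^9$, or $S$ is classical and $M$ is a subspace subgroup, that is, one of the subgroups listed below. We take $a \leq 1/20$, so that the second alternative holds. Every proper subgroup of $S$ has index at least $q^{1/2}$ (see \cite[Theorem 5.2.2]{KL}), so by decreasing $a$ we can also ensure that $d \geq 40$. The possibilities for $M$, together with lower bounds on $|\Omega:M|$ obtained from the order formulae, are as follows.
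\begin{enumerate}[\upshape(i)]
\item $\Omega = \SL(W)$ and $M$ is the stabiliser of a subspace $A$. We let $W'$ be the larger of $A$ and $W/A$. Then $j \leq d/2$, and the index is at least $|\F|^{j(d-j)}$.
\item $\Omega \neq \SL(W)$ and $M$ is the stabiliser of a totally singular $i$-space $A$. We let $W' = A^\perp/A$, so $j = 2i$. The index is at least the order of the unipotent radical of $M$, which is at least $|\F|^{i(d-2i)+i(i-1)/2} \geq |\F|^{j(d/8-1/4)}$.
\item $M$ is the stabiliser of a non-degenerate $j$-space $A$, with $j \leq d/2$. We let $W' = A^\perp$. The index is at least $|\F|^{j(d-j)-4}$.
\item $\Omega$ is orthogonal, $p=2$, and $M$ is the stabiliser of a non-singular $1$-space $A$. We let $W' = A^\perp/A$, so $j=2$. The index is at least $|\F|^{d-2}$.
\item $\Omega$ is symplectic, $p=2$, and $M = \mathrm{O}^{\pm}_d(q)$. We let $W'=W$, so $j=0$. The index is at least $|\F|^{d-2}$.
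\end{enumerate}
As $d \geq 40$, the bound in (2) holds in each case. Since $|\Omega:M| < |\F|^{d^2/20}$, we deduce that $j<d/2$. Hence $\dim W' > 20$, and (1) follows from the structure of $M$ given in \cite[Sections 4.1 and 4.8]{KL}.
\end{proof}

For the remainder of the paper, we fix $\eta = \min(a/6, 1/5600)$.

\begin{prop}\label{prop:giant}
Let $L$ be a proper subgroup of $\Omega$ of index $n < |S|^\eta$, and let
\[
\sigma = \frac{20 \log n}{d \log |\F|}.
\]
Then $S$ is classical, $d \geq 40$, and $1 \leq \sigma < 20\eta d$. Moreover, $L$ has a composition factor $W^*$ on $W$, of dimension at least $d - \sigma$, such that $L^{W^*}$ has a normal subgroup which is a quasisimple classical group with natural module $W^*$.
\end{prop}

\begin{proof}
The first assertions follow from \eqref{eq:orders} and Lemma \ref{lemma:maximal}, applied to a maximal overgroup of $L$. In particular, $\sigma < d/4$.

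We construct quasisimple classical groups $\Omega_i$, with natural modules $W_i$ of dimension $d_i \geq 3d/4$ over $\F$, and subgroups $L_i \leq \Omega_i$ of index at most $n$. We begin with $(\Omega_0, W_0, L_0) = (\Omega, W, L)$, and we stop as soon as $L_i = \Omega_i$. If $L_i < \Omega_i$, let $M_i$ be a maximal subgroup of $\Omega_i$ containing $L_i$. By \eqref{eq:orders},
\[
|\Omega_i/Z(\Omega_i)|^a \geq |\F|^{ad^2/6} \geq |S|^\eta > n,
\]
so Lemma \ref{lemma:maximal} applies to $M_i$. It provides a section $W_{i+1}$ of $W_i$, of dimension $d_i - j_i$ say, and a quasisimple classical group $\Omega_{i+1} \unlhd M_i^{W_{i+1}}$. We set $L_{i+1} = L_i^{W_{i+1}} \cap \Omega_{i+1}$. Then $|\Omega_{i+1}:L_{i+1}| \leq |M_i:L_i|$, and so
\[
n \geq |\Omega_{i+1}:L_{i+1}| \prod_{h \leq i} |\Omega_h:M_h| \geq |\Omega_{i+1}:L_{i+1}| \prod_{h \leq i} |\F|^{d\max(j_h,1)/20}.
\]
Therefore $\sum_{h \leq i} \max(j_h,1) \leq \sigma$. This shows that $d_{i+1} \geq d-\sigma > 3d/4$, and that the process stops. Suppose that it stops with $L_m = \Omega_m$.

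Taking successive preimages, we obtain a subnormal series $\widetilde L_m \unlhd \cdots \unlhd \widetilde L_0 = L$ in which $\widetilde L_i$ stabilises the section $W_i$ and induces $L_i$ on it. As $\widetilde L_m$ is irreducible on $W_m$, each $\widetilde L_i$ has a unique composition factor $W_i^*$ on $W$ of dimension greater than $d/2$. By Clifford's Theorem, the $\widetilde L_{i+1}$-composition factors of $W_i^*$ all have the same dimension. One of them is $W_{i+1}^*$, so $W_i^*$ is irreducible under $\widetilde L_{i+1}$. Hence $W^* = W_0^*$ restricts to $W_m$, and we may identify $\Omega_m$ with a subnormal subgroup of $L^{W^*}$. Distinct components of a group commute, and the centraliser of $\Omega_m$ in $\GL(W^*)$ consists of scalars. Thus $\Omega_m$ is the unique component of $L^{W^*}$, and so it is normal.
\end{proof}

\section{Proof of Theorem \ref{theorem:sections}: groups of Lie type}\label{section:lie}

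We retain the notation of Section \ref{section:prelims}. Let $J$ be a subgroup of $S$ of index $n$, and let $L$ be its preimage in $\Omega$. Theorem \ref{theorem:sections} is trivial if $J=S$, so we assume that $J<S$.

Part (1) of the theorem is now immediate. If $n \geq |S|^a$, then $\log |S| \leq a^{-1}\log n$. Otherwise $\log n \geq (d/10)\log|\F|$ by Lemma \ref{lemma:maximal}, and so $\log|S| \leq 100(\log n)^2$. In both cases we use the fact that the composition length of $J$ is at most $\log |S|$.

For part (2), let $V$ be an irreducible $\F_\ell[J]$-module, let $E = \End_J(V)$, and let $D/R$ be a $V$-homogeneous section of $J$ of multiplicity $\delta$. We bound $|E|^\delta$ in three propositions, which together cover all cases.

\subsection{Subgroups of small index}

\begin{prop}\label{prop:smallindex}
Suppose that $n < |S|^\eta$. Then $|E|^\delta \leq n^{1/2}$.
\end{prop}

\begin{proof}
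Let $\sigma$ and $W^*$ be as in Proposition \ref{prop:giant}, let $\Omega^*$ be the quasisimple classical normal subgroup of $L^{W^*}$, and let $s = d - \dim W^* \leq \sigma$. Write $W^* = A_2/A_1$ for some $L$-invariant subspaces $A_1 < A_2$ of $W$. Let $K$ be the kernel of the action of $L$ on $A_1 \oplus W^* \oplus W/A_2$. The map $g \mapsto g-1$ induces an $L$-equivariant homomorphism
\[
K \to \Hom_{\F}(W^*,A_1) \oplus \Hom_{\F}(W/A_2,W^*),
\]
whose kernel $K_1$ embeds in $\Hom_{\F}(W/A_2,A_1)$. In particular, $|K_1| \leq |\F|^{s^2}$ and $|K/K_1| \leq |\F|^{s(d-s)}$.

Let $Y_1$ be the kernel of the action of $L/K$ on $A_1 \oplus W/A_2$. It has index at most $|\F|^{s^2}$ in $L/K$, and it acts faithfully on $W^*$, so we may view it as a normal subgroup of $L^{W^*}$. Since $s<d/4$, we have $|\F|^{s^2} < |\Omega^*/Z(\Omega^*)|$ by \eqref{eq:orders}, and hence $Y_1$ contains $\Omega^*$. Let $Y \unlhd L/K$ be this copy of $\Omega^*$. The normaliser of $\Omega^*$ in $\GL(W^*)$ is the corresponding similarity group, in which $\Omega^*$ has index at most $4|\F|$ (see \cite[Sections 2.1 and 2.10]{KL}). Thus $|L/K:Y| \leq |\F|^{s^2+3}$, while $|Z(Y)| \leq |\F|$.

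Take a chief series of $L$ through $K_1$, $K$ and the preimages of $Z(Y)$ and $Y$. By the Jordan--H\"older Theorem, at least $\delta$ of its factors are isomorphic to $V$. Hence $|E|^\delta$ is at most the product of the numbers $|\End_L(V')|$, taken over the abelian factors $V'$ of the series. By the previous paragraphs, the factors which do not lie in $K/K_1$ contribute at most $|\F|^{2s^2+4}$ to this product.

Now let $V'$ lie in $K/K_1$. As an $\F_p[Y]$-module, $V'$ is a direct sum of $\mu$ irreducible modules, say, each isomorphic to $W^*$ or its dual. Each summand has order $|\F|^{d-s}$ and endomorphism ring $\F$. The cyclic $p'$-group $\End_L(V')^\times$ acts faithfully on a $Y$-homogeneous component of $V'$, so it embeds in $\GL_{\mu}(\F)$. Hence $|\End_L(V')| \leq |\F|^\mu = |V'|^{1/(d-s)}$, and the factors in $K/K_1$ contribute at most $|\F|^s$. We conclude that
\[
|E|^\delta \leq |\F|^{2s^2+s+4} \leq |\F|^{7\sigma^2} = n^{140\sigma/d} \leq n^{2800\eta} \leq n^{1/2}. \qedhere
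\]
\end{proof}

\subsection{Subgroups of large index}

Here we distinguish two cases, according to the characteristic of $V$. Let $d_0 = \max(248, 12/\eta)$.

\begin{prop}\label{prop:cross}
Suppose that $n \geq |S|^\eta$ and $\ell \neq p$. Then $|E|^\delta \leq \max(|V|^{2d_0}, n^{1/2})$.
\end{prop}

\begin{proof}
The elementary abelian group $V^\delta$ is a quotient of an $\ell$-subgroup $Q$ of $\Omega$. Over the algebraic closure of $\F$ the group $Q$ is monomial, so it has a diagonalisable normal subgroup $Q_0$ such that $Q/Q_0$ embeds in $\Sym(d)$. In particular, $|Q/Q_0| \leq \ell^{d/(\ell-1)} \leq 2^d$. The abelian group $Q_0$ is generated by $d$ elements. It also spans a commutative semisimple subalgebra of $\End_{\F}(W)$, so $|Q_0| \leq |\F|^d$. Therefore
\[
|E|^\delta \leq |V|^\delta \leq 2^d \min(\ell^d, |\F|^d).
\]
If $d \leq d_0$, this is at most $|V|^{2d_0}$. Otherwise $S$ is classical, and by \eqref{eq:orders} it is at most $|\F|^{2d} \leq |\F|^{\eta d^2/6} \leq |S|^{\eta/2} \leq n^{1/2}$.
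\end{proof}

\begin{prop}\label{prop:defining}
Suppose that $n \geq |S|^\eta$ and $\ell = p$. Then, for each $\varepsilon>0$, we have $|E|^\delta \leq C_\varepsilon |V|^{1/2} n^{1/2+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{prop}

\begin{proof}
Let $P = O_p(J) \cap D$. Then $PR/R \cong V^{\delta_1}$ and $D/PR \cong V^{\delta_2}$, where $\delta_1+\delta_2=\delta$.

The group $L/O_p(L)$ acts faithfully and completely reducibly on the direct sum of the composition factors of $L$ on $W$. It maps onto $J/O_p(J)$, which has a normal subgroup isomorphic to $D/P$. Hence Theorem \ref{theorem:gglv} gives
\[
|E|^{\delta_2} \leq |V|^{\delta_2} \leq 2^{3d/2}.
\]

We claim that
\begin{equation}\label{eq:deltaone}
|E|^{2\delta_1} \leq w(S)\,u(S)\, n\, |V|.
\end{equation}
If $\dim_E V \geq 2$, then $|E|^{2\delta_1} \leq |V|^{\delta_1} \leq |P|$, and the claim follows from Proposition \ref{prop:unipotent} with $X=J$. So assume that $\dim_E V = 1$, and let $X = C_J(V)$. Then $J/X$ embeds in $E^\times$, so $|S:X| \leq n|V|$. Moreover, $X$ centralises $D/R$, and thus $[P,X] \leq P \cap R$. Hence $|P|$ and $|P:[P,X]|$ are both at least $|V|^{\delta_1} = |E|^{\delta_1}$, and \eqref{eq:deltaone} again follows from Proposition \ref{prop:unipotent}.

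Combining these bounds, we obtain
\[
|E|^\delta \leq 2^{3d/2} \big(w(S)\,u(S)\big)^{1/2} |V|^{1/2} n^{1/2}.
\]
As $|S| \leq n^{1/\eta}$, the result follows from Lemma \ref{lemma:error}.
\end{proof}

\section{Proof of Theorem \ref{theorem:sections}: alternating and sporadic groups}\label{section:alternating}

There are only finitely many sporadic groups, so they affect only the constants in Theorem \ref{theorem:sections}. For the alternating groups we prove the following result, using Bochert's argument (see \cite[Theorem 3.3B]{DM}).

\begin{prop}\label{prop:alternating}
Let $J$ be a subgroup of $\Alt(m)$ of index $n$. Then there is a positive integer $j$ with $\lceil j/2 \rceil! \leq 2n$ such that:
\begin{enumerate}[\upshape(1)]
\item the composition length of $J$ is at most $4j + j\log j$; and
\item for each prime $\ell$, the product of the orders of the composition factors of $J$ of order $\ell$ is at most $16^j$.
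\end{enumerate}
\end{prop}

\begin{proof}
Let $N \unlhd J$ be generated by the $3$-cycles in $J$, and let $\Delta_1, \dots, \Delta_j$ be the orbits of $N$, including those of length one. A transitive group generated by $3$-cycles is alternating, so $N = \prod_i \Alt(\Delta_i)$. Let $\Sigma$ consist of one point from each $\Delta_i$, and note that $J \cap \Sym(\Sigma)$ contains no $3$-cycle.

Let $\Gamma$ be a subset of $\Sigma$ of largest size such that $J \cap \Sym(\Gamma) = 1$, and suppose that $|\Gamma| < j/2$. Then some non-trivial $g \in J$ has support in $\Sigma \setminus \Gamma$. Let $\alpha$ be a point moved by $g$. Some non-trivial $h \in J$ has support in $\Gamma \cup \{\alpha\}$, and $h$ must move $\alpha$. The supports of $g$ and $h$ meet only in $\alpha$, so $[g,h]$ is a $3$-cycle in $J \cap \Sym(\Sigma)$, a contradiction. Hence $|\Gamma| \geq j/2$, and
\[
\lceil j/2 \rceil! \leq |\Sym(\Gamma)| \leq |\Sym(m):J| = 2n.
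\]

Now let $K$ be the kernel of the action of $J$ on $\{\Delta_1, \dots, \Delta_j\}$. Then $K/N$ is elementary abelian of order at most $2^j$, and $J/K$ embeds in $\Sym(j)$. Each $\Alt(\Delta_i)$ has composition length at most $3$, which proves (1). For (2), the groups $N$, $K/N$ and $J/K$ contribute at most $4^j$, $2^j$ and $\ell^{j/(\ell-1)} \leq 2^j$ respectively.
\end{proof}

The inequality $\lceil j/2 \rceil! \leq 2n$ implies that, for each $\varepsilon>0$, we have $16^j \leq C_\varepsilon n^\varepsilon$ for some constant $C_\varepsilon$. In particular $j = O(\log 2n)$, so Theorem \ref{theorem:sections}(1) holds for $S = \Alt(m)$. If $J$ has a $V$-homogeneous section of multiplicity $\delta$, then $|\End_J(V)|^\delta \leq |V|^\delta \leq 16^j$, which gives Theorem \ref{theorem:sections}(2) with $\theta=0$. This completes the proof of Theorem \ref{theorem:sections}, and hence of Theorems \ref{theorem:main} and \ref{theorem:maximals}.

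\section{Proof of Theorem \ref{theorem:lower}: lower bounds}\label{section:lower}

In this final section we construct groups with many $t$-maximal subgroups. Both constructions use the fact that $\F_q^{\,e}$ has at least $q^{j(e-j)}$ subspaces of codimension $j$, for $0 \leq j \leq e$. The first also requires the following consequence of the work of Burness, Liebeck and Shalev on the depth of simple groups.

\begin{theorem}[{\cite[Theorem 4]{BLS2018}}]\label{theorem:depth}
There is an absolute constant $\lambda_0$ such that, for every even $m \geq 4$, the trivial subgroup of $\SL_m(2)$ is $\lambda$-maximal for some $\lambda \leq \lambda_0$.
\end{theorem}

\begin{prop}
For all $t$, we have $\gamma(t) \geq (t-1-2\lambda_0)/3$.
\end{prop}

\begin{proof}
We may assume that $t > 1+2\lambda_0$. Let $m$ be a large even integer, and let $G = \SL_{2m}(2)$. The stabiliser of an $m$-space is a maximal subgroup of $G$ of shape $Q : (\SL_m(2) \times \SL_m(2))$, where $Q$ is elementary abelian of order $2^{m^2}$. By Theorem \ref{theorem:depth}, the subgroup $Q$ is $(1+2\lambda)$-maximal in $G$ for some $\lambda \leq \lambda_0$.

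Let $j = t-1-2\lambda$, so that $t-1-2\lambda_0 \leq j \leq t$. Every subgroup of index $2^j$ in $Q$ is $t$-maximal in $G$. There are at least $2^{j(m^2-j)}$ such subgroups, and they all have the same index $n < 2^{3m^2+j}$ in $G$. Letting $m$ tend to infinity proves the result.
\end{proof}

The second construction starts from the second maximal subgroups with many generators found in \cite{BLS2017}.

\begin{prop}
Suppose that \eqref{eq:star} holds. Then $\gamma(t) \geq (t-1)/2$ for all $t$.
\end{prop}

\begin{proof}
We may assume that $t \geq 2$, and we let $j = t-2$. Choose a prime $r > t$ and a prime power $q$ such that $(q^r-1)/(q-1)$ is prime, and let $G = \PGL_2(q^r)$. A Borel subgroup $U:T$ is maximal in $G$, where we identify $U$ with $\F_{q^r}$ and $T$ with $\F_{q^r}^\times$. The subgroup $T_0 = \F_q^\times$ has prime index in $T$, so $U:T_0$ is second maximal in $G$.

The $T_0$-invariant subgroups of $U$ are precisely its $\F_q$-subspaces. Hence, if $A$ is a subspace of codimension $j$, then $A:T_0$ is $t$-maximal in $G$, and its index is
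\[
n = (q^r+1) \cdot \frac{q^r-1}{q-1} \cdot q^j \leq q^{2r+j}.
\]
The subgroup $A$ is the unique Sylow subgroup of $A:T_0$ in the defining characteristic, and it lies in exactly one of the $q^r+1$ conjugates of $U$. Therefore $m_{t,n}(G) \geq q^{r+j(r-j)}$. By \eqref{eq:star} we can take $r$ to be arbitrarily large, and so $\gamma(t) \geq (j+1)/2 = (t-1)/2$.
\end{proof}

\end{document}
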